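\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\mtl}{\mathsf{MTL}}
\newcommand{\mitl}{\mathsf{MITL}}
\newcommand{\ctmtl}{\mathsf{CTMTL}}
\newcommand{\ctmitl}{\mathsf{CTMITL}}
\newcommand{\cnt}{\mathsf{C}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\nex}{\mathsf{O}}
\newcommand{\wB}{\Box^{\mathsf{w}}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\true}{\mathit{true}}

\title{Metric Temporal Logic with Counting,\\ without Oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

The logic $\ctmtl$ of Krishna, Madnani and Pandya adds to Metric Temporal Logic
($\mtl$) a modality $\cnt$ that counts events in a time window and an until modality
$\UT$ that carries a threshold. They proved it decidable over finite timed words by
an equisatisfiable reduction to $\mtl$ that inserts extra time points into the
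models. We give a short reduction that inserts none. A cyclic colouring lowers every
threshold to one, and a parity bit then eliminates $\UT$. The only property of time
intervals needed for $\UT$ is convexity, so all intervals and all weakly monotonic
words are handled together. The reduction introduces no new timing constants, and
the number of symbols it produces does not depend on the existing ones. It also
yields the elementary decidability of $\mitl$ with both counting modalities.

\section{Introduction}

The $\mtl$ formula $x \U_I y$ asks for a future $y$ at a time distance in $I$, with
$x$ holding on the way. The logic $\ctmtl$ \cite{kmp16} can also say how often
something happens. The formula $\cnt_I^{\geq n} b$ asks for $n$ occurrences of $b$
at time distances in $I$. The formula $x \U_{I,\#b\geq n} y$ strengthens
$x \U_I y$ by asking for $n$ occurrences of $b$ on the way to $y$, and
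$x \U_{I,\#b<n} y$ asks for fewer than $n$.

\smallskip
\noindent\emph{An Example}. In a replicated database, the formula
$\mathit{req} \rightarrow (\neg\mathit{abort} \U_{[1,5],\#\mathit{ack}\geq 3} \mathit{commit})$
says that a request is committed after one to five seconds, following at least three
acknowledgements and no abort.

\smallskip
The main result of \cite{kmp16} is that $\ctmtl$ reduces equisatisfiably to $\mtl$,
and so is decidable. There, $\cnt$ and the upper thresholds are removed by colouring
the occurrences of $b$ cyclically. The difficult case is $x \U_{I,\#b\geq n} y$.
For $I=[l,u)$, the model is \emph{oversampled} with a point at every integer time,
$u+1$ staggered counters are started at these points, and the counts on the two sides
of an integer point are added. The other formulae must then be relativized so that
they ignore the inserted points.

We replace this construction by two observations. First, the cyclic colouring applies
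to lower thresholds as well, and reduces them to $n=1$. Second, for $n=1$, cut the
occurrences of $y$ into blocks at the occurrences of $b$, and colour the blocks
alternately. A witness of $x \U_I y$ preceded by a $b$ exists in just two situations:
there are witnesses and none can be reached without passing a $b$, or there are
witnesses of both colours. Each situation is described by an $\mtl$ formula.

The proof of decidability is self-contained apart from the decidability of $\mtl$
itself. The expressiveness results of \cite{kmp16} are neither used nor reproved.

\section{Timed Temporal Logics with Counting}

We use the definitions of \cite{kmp16}. A finite timed word over a finite set
$\Sigma$ of propositions is a sequence $\rho=(\sigma_1,t_1)\cdots(\sigma_m,t_m)$
with $m\geq 1$, $\emptyset\neq\sigma_i\subseteq\Sigma$ and real time stamps
$0\leq t_1\leq\dots\leq t_m$. It is strictly monotonic if the time stamps are
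distinct; we do not assume this. The letter $I$ stands for an open, half-open or
closed interval with end points in $\mathbb{N}\cup\{\infty\}$. For positions $i$ and
$j$, the notations $(i,j)$, $[i,j)$ and $[i,j]$ denote ranges of \emph{positions}.
A position where a formula $b$ holds is called a $b$-position.

\subsection*{Metric Temporal Logic}

The formulae of $\mtl$ are built from $\Sigma$ and $\true$ by boolean connectives and
$\U_I$. A proposition $a$ holds at $i$ iff $a\in\sigma_i$. A \emph{witness} of
$x \U_I y$ at $i$ is a $y$-position $j>i$ such that $t_j-t_i\in I$ and $x$ holds
throughout $(i,j)$. The formula $x \U_I y$ holds at $i$ iff it has a witness there.
The language $L(\varphi)$ consists of the words in which $\varphi$ holds at
position~1.

We omit the subscript $[0,\infty)$ and use the abbreviations
\[
\Diamond_I y=\true \U_I y,\qquad
\nex_I y=(\neg\true) \U_I y,\qquad
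\wB y=y\wedge\neg\Diamond\neg y .
\]
The since modality $\Si_I$ is the mirror image of $\U_I$. The logic $\mitl$ permits
only non-punctual intervals, that is, intervals whose end points differ.

\begin{theorem}[Ouaknine and Worrell \cite{ow05}]\label{thm:ow}
It is decidable whether a given $\mtl$ formula is satisfied by some finite timed word.
\end{theorem}

\subsection*{The Counting Modalities}

The logic $\ctmtl$ has the following additional formulae, where $x,y,b$ are
$\ctmtl$ formulae and the \emph{threshold} $n$ is a natural number.
\begin{itemize}
\item $\cnt_I^{\geq n} b$ holds at $i$ iff there are at least $n$ $b$-positions $j$
with $t_j-t_i\in I$. When $0\in I$, the count includes positions $j\leq i$ with
$t_j=t_i$.
\item $x \U_{I,\#b\sim n} y$, for ${\sim}\in\{\geq,<\}$, holds at $i$ iff
$x \U_I y$ has a witness $j$ at $i$ such that the number of $b$-positions in $(i,j)$
is $\sim n$.
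\end{itemize}
Its fragment with non-punctual intervals is $\ctmitl$. We write $|\varphi|$ for the
number of symbols of $\varphi$, counting each proposition, interval and threshold as
one symbol.

\section{Satisfiability Checking without Oversampling}

Let $X$ be a finite set of propositions disjoint from $\Sigma$.
\begin{enumerate}
\item \emph{Simple extensions}. An extension of a timed word over $\Sigma$ is
obtained by adding a subset of $X$ to each letter. Positions and time stamps stay as
they are.
\item \emph{Simple projections}. We write $\varphi=\exists X.\psi$ if every word in
$L(\psi)$ is an extension of a word in $L(\varphi)$, and every word in $L(\varphi)$
has an extension in $L(\psi)$. This is the equisatisfiability modulo simple
projections of \cite{kmp16}.
\item \emph{Definitions}. An $\mtl$ formula $\Delta$ \emph{defines} $X$ over
$\Sigma$ if every timed word over $\Sigma$ has exactly one extension satisfying
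$\Delta$. Definitions can be stacked: if also $\Delta'$ defines $X'$ over
$\Sigma\cup X$, then $\Delta\wedge\Delta'$ defines $X\cup X'$ over $\Sigma$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\varphi$ be a $\ctmtl$ formula over $\Sigma$ with thresholds at most $N$. One
can compute a set $X$ and an $\mtl$ formula $\psi$ over $\Sigma\cup X$ such that
\begin{enumerate}
\item[(i)] $\varphi=\exists X.\psi$;
\item[(ii)] $|\psi|=O(|\Sigma|+(N+1)|\varphi|)$;
\item[(iii)] every interval of $\psi$ is $[0,\infty)$, $(0,\infty)$ or an interval of
$\varphi$.
\end{enumerate}
Hence satisfiability of $\ctmtl$ over finite timed words is decidable.
\end{theorem}

The fresh propositions in $X$ are of three kinds.

\begin{lemma}\label{lem:def}
Let $z$ be an $\mtl$ formula over $\Sigma$ and let $n\geq 1$. Each of the following
can be defined over $\Sigma$.
\begin{enumerate}
\item[(a)] A \emph{name} $w$ for $z$, which holds exactly where $z$ does.
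\item[(b)] A \emph{counter} $c_0,\dots,c_{n-1}$ for $z$, where $c_k$ holds at $i$
iff the number of $z$-positions strictly before $i$ is $k$ modulo $n$.
\item[(c)] A \emph{flag} $s$ for $z$, which holds at $i$ iff some $z$-position $j<i$
has $t_j=t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) take $\wB(w\leftrightarrow z)$. Let
$\step(q,f)=\wB(\nex\,\true\rightarrow(\nex q\leftrightarrow f))$, which says that the
value of $q$ at each position after the first is the value of $f$ at the previous
one. For (b) and (c) take, with indices modulo $n$,
\begin{gather*}
c_0\wedge\bigwedge_{0<k<n}\neg c_k\ \wedge\bigwedge_{0\leq k<n}
\step\bigl(c_k,\ (z\wedge c_{k-1})\vee(\neg z\wedge c_k)\bigr),\\
\neg s\ \wedge\ \step\bigl(s,\ (s\vee z)\wedge\neg\nex_{(0,\infty)}\true\bigr).
\end{gather*}
Each formula fixes the fresh propositions at position 1 and determines their values
at $i+1$ from those at $i$. The stated values obey these recurrences. \qed
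\end{proof}

\subsection*{Elimination of the Counting Modalities}

Lemma~\ref{lem:colour} lowers the thresholds to one, and Lemmas~\ref{lem:c}
and~\ref{lem:ut} remove threshold one. In these lemmas $x,y,b$ are $\mtl$ formulae.
The sign $\equiv$ means that the two sides agree at every position of every word in
which the fresh propositions have their defined values.

\begin{lemma}\label{lem:colour}
Let $n\geq 1$, let $c_0,\dots,c_{n-1}$ be a counter for $b$, and put
$b_k=b\wedge c_k$. Then
\begin{align}
\cnt_I^{\geq n} b &\equiv \textstyle\bigwedge_{k<n}\ \cnt_I^{\geq 1} b_k, \label{eq:c}\\
x \U_{I,\#b<n} y &\equiv \textstyle\bigvee_{k<n}\ (x\wedge\neg b_k) \U_I y, \label{eq:lt}\\
x \U_{I,\#b\geq n} y &\equiv \textstyle\bigwedge_{k<n}\ x \U_{I,\#b_k\geq 1} y. \label{eq:ge}
\end{align}
\end{lemma}

\begin{proof}
Successive $b$-positions satisfy $b_0,b_1,\dots,b_{n-1},b_0,\dots$ in turn. So a
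range of consecutive positions contains at least $n$ $b$-positions iff it contains a
$b_k$-position for every $k$. Applied to the range $\{j\mid t_j-t_i\in I\}$, this
gives (\ref{eq:c}). Applied to the range $(i,j)$ for a witness $j$, it gives
(\ref{eq:lt}) and the forward direction of (\ref{eq:ge}). For the backward direction,
choose a witness for each of the $n$ conjuncts and let $j$ be the latest. Then
$(i,j)$ contains a $b_k$-position for every $k$. \qed
\end{proof}

\begin{lemma}\label{lem:c}
Let $s$ be a flag for $b$. Then $\cnt_I^{\geq 1} b\equiv\Diamond_I b$ if $0\notin I$,
and $\cnt_I^{\geq 1} b\equiv s\vee b\vee\Diamond_I b$ if $0\in I$.
\end{lemma}

\begin{proof}
The formula $\Diamond_I b$ accounts for the positions $j>i$. A position $j\leq i$ has
$t_j-t_i\in I$ iff $0\in I$ and $t_j=t_i$, and $s\vee b$ accounts for these. \qed
\end{proof}

The next lemma takes the place of oversampling.

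\begin{lemma}\label{lem:ut}
Let $z=b\wedge(\neg b \U y)$, and let $p$ hold at a position iff the number of
earlier $z$-positions is odd. (Thus $p$ is the proposition $c_1$ of a counter for $z$
modulo 2.) Then
\begin{equation}\label{eq:key}
\begin{split}
x \U_{I,\#b\geq 1} y\ \equiv\ {}&\bigl[\,(x \U_I y)\wedge\neg(\neg b \U_I y)\,\bigr]\\
{}\vee{}&\bigl[\,(x \U_I (y\wedge p))\wedge(x \U_I (y\wedge\neg p))\,\bigr].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
1) \emph{Behaviour of $p$}. Let $h<h'$ be $y$-positions with no $y$-position between
them. From any position of $[h,h')$ the next $y$-position is $h'$. So within $[h,h')$
the formula $z$ holds at the last $b$-position, if there is one, and nowhere else.
Therefore
\[
p \text{ differs at } h \text{ and } h' \quad\text{iff}\quad
[h,h') \text{ contains a $b$-position.} \tag{$*$}
\]
Now fix a position $i$, and let $W$ be the set of witnesses of $x \U_I y$ at $i$. The
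left side of (\ref{eq:key}) says that $b$ occurs in $(i,j')$ for some $j'\in W$. The
second bracket says that $p$ takes both values on $W$.

\smallskip
\noindent 2) \emph{Right to left}. If the first bracket holds, take any $j'\in W$.
Then $b$ occurs in $(i,j')$, since otherwise $j'$ would witness $\neg b \U_I y$. If
the second bracket holds, $p$ differs at some $j<j'$ in $W$. Then $z$, and hence $b$,
occurs in $[j,j')\subseteq(i,j')$.

\smallskip
\noindent 3) \emph{Left to right}. Let $j'\in W$ with $b$ occurring in $(i,j')$. If
the first bracket fails, then $\neg b \U_I y$ has a witness $j$ at $i$. As $b$ does
not occur in $(i,j)$, we have $j<j'$ and $b$ occurs in $[j,j')$. Both $j$ and $j'$
are $y$-positions, so $b$ occurs in $[h,h')$ for two successive $y$-positions $h<h'$
of $[j,j']$. Every $y$-position of $[j,j']$ belongs to $W$, because the interval $I$
contains $t_j-t_i$ and $t_{j'}-t_i$, and $x$ holds throughout $(i,j')$. So
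$h,h'\in W$, and by $(*)$ the second bracket holds. \qed
\end{proof}

For illustration, take $x=\true$ and $i=1$ in the following word.
\[
\begin{array}{l|cccccccc}
\text{position} & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
\text{time} & \ 0\ & \ 0.2\ & \ 0.4\ & \ 0.9\ & \ 1.1\ & \ 1.3\ & \ 1.6\ & \ 2.4\ \\
\text{letter} & a & y & y & b & b & y & b & y\\
z & 0 & 0 & 0 & 0 & 1 & 0 & 1 & 0\\
p & 0 & 0 & 0 & 0 & 0 & 1 & 1 & 0
\end{array}
\]
For $I=(0,1)$ we have $W=\{2,3\}$ and both brackets fail. For $I=(1,2)$ we have
$W=\{6\}$ and the first bracket holds. For $I=(0,3)$ we have $W=\{2,3,6,8\}$ and the
second bracket holds.

\begin{proof}[of Theorem~\ref{thm:main}]
We go through the subformulae $\theta$ of $\varphi$ from the inside out, stacking
definitions. Each $\theta$ receives a proposition $w_\theta$ that holds exactly where
$\theta$ does.
\begin{enumerate}
\item \emph{Flattening}. Replace the immediate subformulae of $\theta$ by their
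propositions.
\item \emph{Eliminating counting}. Suppose the result is a counting modality with
threshold $n$. If $n=0$, it is equivalent to $\true$, $\neg\true$ or a plain until.
If $n\geq 1$, define a counter and apply Lemma~\ref{lem:colour}. In case (\ref{eq:c})
or (\ref{eq:ge}), apply Lemma~\ref{lem:c} or Lemma~\ref{lem:ut} to each conjunct,
defining a flag or a counter modulo 2 for it. In every case we now have an $\mtl$
formula, and we define $w_\theta$ to be its name.
\item \emph{Assembling the formula}. Let $\Delta$ be the conjunction of all the
definitions, let $X$ be the set of propositions they introduce, and put
\[
\psi\ =\ w_\varphi\wedge\Delta\wedge\wB\textstyle\bigvee\Sigma .
\]
\end{enumerate}
The last conjunct says that the word is an extension of some timed word $\rho$ over
$\Sigma$. Each such $\rho$ has exactly one extension satisfying $\Delta$, and that
extension satisfies $w_\varphi$ iff $\rho$ satisfies $\varphi$. This proves (i).
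A counting modality with threshold $n$ contributes $O(n+1)$ symbols and any other
subformula contributes $O(1)$, which proves (ii). Item (iii) is visible in the
formulae of the lemmas. Decidability follows from (i) and Theorem~\ref{thm:ow}. \qed
\end{proof}

\noindent\emph{Remark}. Boolean combinations of thresholds in one until, which
\cite{kmp16} treats as derived syntax, can be handled directly. Write the combination
in disjunctive normal form and move the disjunctions outside the until. Absorb each
upper threshold into $x$, as in (\ref{eq:lt}). A conjunction of lower thresholds then
splits into one until for each threshold, by taking the latest witness as in
(\ref{eq:ge}).

\subsection*{Past Operators and Non-punctual Intervals}

Theorem~\ref{thm:main}(i)--(iii) holds, with the same proof, when $\Si_I$ is added to
both logics: a flattened since formula simply receives a name. We combine this with
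two known facts about finite timed words.
\begin{enumerate}
\item[(A)] Satisfiability of $\mitl$ with until and since, with interval end points
in binary, is in $\mathsf{EXPSPACE}$. The bound goes back to \cite{afh96}; see
\cite{mightyppl} for a translation to timed automata that covers since and finite
timed words.
\item[(B)] Satisfiability of $\mtl$ with non-punctual since is decidable over
strictly monotonic words \cite{mkp14}.
\end{enumerate}

\begin{corollary}
Over finite timed words, satisfiability of $\ctmitl$ with since is in
$2\text{-}\mathsf{EXPSPACE}$, and in $\mathsf{EXPSPACE}$ if thresholds are written in
unary. Satisfiability of $\ctmtl$ with non-punctual since is decidable over strictly
monotonic finite timed words.
\end{corollary}

\begin{proof}
The formula $\psi$ is computed in time polynomial in $N$ and the length of the input.
The reduction adds no punctual interval and changes no time stamp. Apply (A) and (B).
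\qed
\end{proof}

\section{Discussion and Related Work}

Counting modalities for continuous time were studied by Hirshfeld and Rabinovich
\cite{hr12}, and the untimed until with thresholds by Laroussinie, Meyer and Petonnet
\cite{lmp10}. The logic $\ctmtl$, its decidability, and the consequences for since
and for $\ctmitl$ with binary thresholds are due to Krishna, Madnani and Pandya
\cite{kmp16}.

Several ingredients of our proof also come from \cite{kmp16}: flattening, simple
projections, and the cyclic colouring behind (\ref{eq:c}) and (\ref{eq:lt}). The
choice of a latest witness appears in the appendix of that paper, where it splits
conjunctions of thresholds. The colouring was later reused for $\cnt$ in
\cite{ho19,hm24}. Our contribution is the treatment of lower thresholds by
(\ref{eq:ge}) and (\ref{eq:key}), which we have not found in the literature. It
removes the inserted points, the relativization, the staggered counters and the appeal
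to counting $\mathsf{LTL}$. For a threshold $n$ and $I=[l,u)$, it uses $O(n)$ fresh
propositions where \cite{kmp16} uses on the order of $nu$. The construction in
\cite{kmp16} is written out for strictly monotonic words and one shape of bounded
interval, with unbounded intervals as a separate case. Lemma~\ref{lem:ut} makes none
of these distinctions.

The case $x=\true$ of Lemma~\ref{lem:ut} asks for a $b$ followed by a $y$ that meets
a time bound. Bouyer, Chevalier and Markey \cite{bcm05} used a property of this kind
to separate $\mathsf{TPTL}$ from pointwise $\mtl$. By (\ref{eq:key}), one auxiliary
bit is all that $\mtl$ lacks here.

Other routes to decidability pass through stronger formalisms. The logic
$\mathsf{RatMTL}$ \cite{kmp17} subsumes $\ctmtl$, and its reduction to $\mtl$ encodes
runs of finite automata and again oversamples. Ho \cite{ho19} places $\ctmitl$ inside
$\mitl$ with automata modalities, which is $\mathsf{EXPSPACE}$-complete. This
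anticipates the unary bound in our corollary for future formulae, but does not cover
punctual intervals. One can also follow the embedding of $\ctmtl$ in one-clock
$\mathsf{TPTL}$ \cite{kmp16} by a translation to one-clock alternating timed automata,
whose emptiness problem is decidable \cite{ow05}. That route gives neither a reduction
to $\mtl$ nor an elementary bound for $\ctmitl$.

\begin{thebibliography}{99}

\bibitem{afh96}
R.~Alur, T.~Feder, T.~A.~Henzinger.
The benefits of relaxing punctuality.
J.~ACM 43(1), 116--146, 1996.

\bibitem{bcm05}
P.~Bouyer, F.~Chevalier, N.~Markey.
On the expressiveness of TPTL and MTL.
FSTTCS 2005.

\bibitem{hr12}
Y.~Hirshfeld, A.~Rabinovich.
Continuous time temporal logic with counting.
Information and Computation 214, 1--9, 2012.

\bibitem{ho19}
H.-M.~Ho.
Revisiting timed logics with automata modalities.
HSCC 2019. arXiv:1812.10146.

\bibitem{mightyppl}
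H.-M.~Ho, S.~N.~Krishna, K.~Madnani, R.~Majumdar, P.~Pandya.
MightyPPL: Verification of MITL with past and Pnueli modalities.
arXiv:2510.01490, 2025.

\bibitem{hm24}
H.-M.~Ho, K.~Madnani.
When do you start counting? Revisiting counting and Pnueli modalities in timed logics.
EPTCS 408, 73--89, 2024.

\bibitem{kmp16}
S.~N.~Krishna, K.~Madnani, P.~K.~Pandya.
Metric temporal logic with counting.
FoSSaCS 2016, LNCS 9634, 335--352. Full version: arXiv:1512.09032.

\bibitem{kmp17}
S.~N.~Krishna, K.~Madnani, P.~K.~Pandya.
Making metric temporal logic rational.
MFCS 2017. arXiv:1705.01501.

\bibitem{lmp10}
F.~Laroussinie, A.~Meyer, E.~Petonnet.
Counting LTL.
TIME 2010, 51--58.

\bibitem{mkp14}
K.~Madnani, S.~N.~Krishna, P.~K.~Pandya.
Partially punctual metric temporal logic is decidable.
TIME 2014. arXiv:1404.6965.

\bibitem{ow05}
J.~Ouaknine, J.~Worrell.
On the decidability of metric temporal logic.
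LICS 2005. Journal version: Logical Methods in Computer Science 3(1:8), 2007.

\end{thebibliography}
\end{document}
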